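\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Energy estimates for stable solutions]{A Direct Proof of Energy Estimates for Stable Solutions to Fractional Allen-Cahn Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the BV and energy estimates of Gui and Li for stable solutions to
\[
(-\Delta)^s u=f(u),\quad |u|\le 1\quad\text{in }\R^d,
\]
for all $d$ and all $0<s<1$. One test function and one integration by parts lead to a quadratic inequality for a weighted BV norm of $u$. The domain variations, rearrangements and covering lemma of the scheme of Cinti--Serra--Valdinoci and Figalli--Serra are not needed. For $1/2\le s<1$ the same argument gives better growth rates.
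\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable Solutions to Fractional Allen-Cahn Equations}
Fix $0<s<1$ and write $K(z)=|z|^{-d-2s}$, so that
\[
(-\Delta)^s u(x)=c_{d,s}\,\mathrm{P.V.}\int_{\R^d}\big(u(x)-u(y)\big)K(x-y)\,dy .
\]
We consider $C^2$ solutions to
\begin{equation}\label{AC}
(-\Delta)^s u=f(u),\quad |u|\le 1\quad\text{in }\R^d,
\end{equation}
where $f\in C^{1,\alpha}([-1,1])$ and $\alpha>\max\{0,1-2s\}$. The model is $f(u)=u-u^3$, but no double well structure will be used. The fractional energy of $u$ in $\Omega$ is
\[
\mathcal J^s(u,\Omega)=\frac12\iint_{(\R^d\times\R^d)\setminus(\Omega^c\times\Omega^c)}|u(x)-u(y)|^2K(x-y)\,dy\,dx .
\]
Set
\[
\mathcal B(v,\xi)=\frac{c_{d,s}}2\iint_{\R^d\times\R^d}\big(v(x)-v(y)\big)\big(\xi(x)-\xi(y)\big)K(x-y)\,dy\,dx .
\]
A solution $u$ is \emph{stable} if the second variation of the total energy at $u$ is nonnegative, that is,\footnote{In \cite{GL} this inequality is printed with the opposite sign in front of $f'$, which corresponds to writing the equation as $(-\Delta)^su+f(u)=0$, as in \cite{FS}. The estimates are the same in both conventions.}
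\begin{equation}\label{stable}
\mathcal B(\xi,\xi)\ge\int_{\R^d}f'(u)\,\xi^2\qquad\text{for all }\xi\in C^2_c(\R^d).
\end{equation}
Throughout, $M_0\ge2$ is an upper bound for $\|f\|_{L^\infty}$, and $C$ denotes constants that depend only on $d$ and $s$.

\subsection{Background and Motivation}
The stable version of the nonlocal De Giorgi conjecture asks whether stable solutions are $1$-D in low dimensions. For $d=2$ this was proved in \cite{CSM} when $s=1/2$, and in \cite{CS2,SiV} for every $s$. In higher dimensions, a basic step is to bound the energy of $u$ in large balls. Minimizers can be compared with explicit competitors \cite{SaV}, but stability gives information only about infinitesimal perturbations.

Energy bounds derived from stability are the starting point of the solution by Figalli and Serra \cite{FS} of the case $d=3$, $s=1/2$. For $s<1/2$ they allow Cabr\'e, Cinti and Serra \cite{CCS} to reduce the problem to the classification of stable nonlocal minimal cones. That reduction was recently applied for $d\le 7$ and $s$ slightly below $1/2$ in \cite{DSTV}, and for $d=3$ and small $s$ in \cite{T}.

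\subsection{Previous Results}
The main result of Gui and Li is the following.

\begin{proposition}[{\cite[Proposition 1.7]{GL}}]\label{GLprop}
Let $u$ be a stable solution to \eqref{AC}. There are $C_1=C_1(d,s)$ and $C_2=C_2(d,s,f)$ such that, for every ball $B_R\subset\R^d$ with $R\ge1$,
\begin{align*}
\int_{B_R}|\nabla u|&\le
\begin{cases}C_1R^{d-1},&0<s<\frac12,\\ C_2R^{d+2s-2}\log(M_0R),&\frac12\le s<1,\end{cases}\\
\mathcal J^s(u,B_R)&\le
\begin{cases}C_1R^{d-2s},&0<s<\frac12,\\ C_2R^{d+2s-2}\log^2(M_0R),&\frac12\le s<1.\end{cases}
\end{align*}
\end{proposition}

The case $s=1/2$ goes back to \cite{FS}, and the case $s<1/2$ was obtained independently in \cite{CCS}. All the proofs we know, including the finite Morse index version in \cite{CFS}, follow the scheme that Cinti, Serra and Valdinoci \cite{CSV} introduced for stable sets. It has four steps.
\begin{enumerate}
\item Expand the energy to second order along a localized translation.
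\item Use the maximum and the minimum of $u$ and its translate as competitors. This bounds the BV norm in a ball in terms of the energy in a larger ball.
\item Bound that energy by the BV norm in a still larger ball, by interpolation.
\item Repeat this in all small balls, and absorb the larger ball with Simon's covering lemma \cite{Simon}.
\end{enumerate}

\subsection{Our Contribution in this Paper}
For $R\ge1$ put
\[
\lambda(R)=\begin{cases}1,&0<s<\frac12,\\ \log(M_0R),&s=\frac12,\\ \big(M_0^{1/(2s)}R\big)^{2s-1},&\frac12<s<1.\end{cases}
\]
We prove:

\begin{proposition}\label{main}
Let $u$ be a stable solution to \eqref{AC}. For every ball $B_R\subset\R^d$ with $R\ge1$,
\begin{equation}\label{mainest}
\int_{B_R}|\nabla u|\le C\lambda(R)\,R^{d-1},\qquad
\mathcal J^s(u,B_R)\le C\lambda(R)^2R^{d-2s}.
\end{equation}
\end{proposition}

This contains Proposition \ref{GLprop}. For $s\le1/2$ the bounds are the same, with a constant independent of $f$. For $s>1/2$ both right-hand sides are $C(d,s,M_0)R^{d+2s-2}$, so the logarithms disappear.

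The proof does not pass through the energy. Let $g=\eta\,\partial_eu$, where $\eta$ is a fixed cutoff, and let $A=\int|g|$. Testing stability with $|g|$ bounds $A^2-(\int g)^2$ by a double integral that is quadratic in $\partial_e u$. We integrate by parts in \emph{one} of its two variables. This removes one factor $\partial_eu$, and for $\eta=(1-|x|)_+^2$ the other factor still carries the weight $\eta$. The outcome is
\[
A^2\le C\Lambda(u)A+C,
\]
with the same $A$ on both sides, so there is no larger ball to absorb. Here
\[
\Lambda(u)=1+\int_{\R^d}\omega_u(z)\,m(z)K(z)\,dz,
\]
where
\[
\omega_u(z)=\sup_x|u(x+z)-u(x)|,\qquad m(z)=\min\{1,|z|\}.
\]
The three regimes of $s$ enter only through the size of $\Lambda$. The next lemma, which does not involve stability, gives this size and converts BV bounds into energy bounds.

\begin{lemma}\label{size}
Let $u$ be a solution to \eqref{AC}. Then
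\begin{equation}\label{interp}
\mathcal J^s(u,B_1)\le\Lambda(u)\Big(C+\int_{B_2}|\nabla u|\Big).
\end{equation}
Moreover, for $x_0\in\R^d$ and $R\ge1$, the function $u_R(x)=u(x_0+Rx)$ satisfies
\begin{equation}\label{Lambda}
\Lambda(u_R)\le C\lambda(R).
\end{equation}
\end{lemma}

Several ingredients come from earlier work. Testing stability with the modulus of a derivative is the method of Sternberg and Zumbrun \cite{SZ}. Nonlocal versions appear in \cite{SiV,CF,FG,FSi}, and Lemma \ref{poincare} below is a one-direction form of the Poincar\'e inequalities in \cite{FG,FSi}. The idea of controlling the product of the masses of $(\partial_eu)_+$ and $(\partial_eu)_-$ by stability, and their difference by the divergence theorem, is from \cite{CSV}. An integration by parts of the kernel in the stability inequality is used in \cite{CDSV} to separate the sheets of nonlocal minimal surfaces. Inequality \eqref{interp} is a form of the interpolation step (3). What we have not found in the literature is Lemma \ref{key}, which lets the estimate close in a single ball.

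A few more lines improve the rates for $s\ge1/2$.

\begin{remark}\label{better}
Under the hypotheses of Proposition \ref{main},
\[
\int_{B_R}|\nabla u|\le C\lambda(R)^{\frac1{1+2s}}R^{d-1},\qquad
\mathcal J^s(u,B_R)\le C\lambda(R)^{1+\frac1{1+2s}}R^{d-2s}.
\]
For $s=1/2$ the powers $1$ and $2$ of the logarithm become $1/2$ and $3/2$. For $s>1/2$ both quantities are $O(R^{d-2/(1+2s)})$, and $d-2/(1+2s)<d+2s-2$. These rates are still larger than those of a $1$-D layer.
\end{remark}

\subsection{Outline of this Paper}
Section 2 recalls two standard regularity facts, the only outside results we use, and proves Lemma \ref{size}. Section 3 proves Proposition \ref{main} and, as in \cite{GL}, deduces $1$-D symmetry in the plane. Remark \ref{better} is proved in the appendix and is not used elsewhere.

\section{Proof of Lemma \ref{size}}
We recall the following facts.
\begin{itemize}
\item[(R1)] Every solution to \eqref{AC} has bounded first and second derivatives in $\R^d$ \cite[Lemma 4.4]{CS1}.
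\item[(R2)] If $|v|\le1$ and $|(-\Delta)^sv|\le1$ in $\R^d$, then $|v(x)-v(y)|\le C|x-y|^s$. This is \cite[Proposition 2.9]{Sil}, which gives every H\"older exponent below $\min\{2s,1\}$.
\end{itemize}
Fact (R1) serves only to make integrals converge; in particular, $\Lambda(u)<\infty$. Fact (R2) is needed only when $s\ge1/2$.

\begin{proof}[Proof of Lemma \ref{size}]
Using the fundamental theorem of calculus for $|z|\le1$, and $|u|\le1$ for $|z|>1$, we have
\[
\int_{B_1}|u(x+z)-u(x)|\,dx\le m(z)\Big(2|B_1|+\int_{B_2}|\nabla u|\Big).
\]
Multiplying by $\omega_u(z)K(z)$ and integrating in $z$ gives \eqref{interp}, because
\[
\mathcal J^s(u,B_1)\le\int_{\R^d}\int_{B_1}|u(x+z)-u(x)|^2K(z)\,dx\,dz .
\]

If $s<1/2$, then $mK$ is integrable and \eqref{Lambda} follows from $\omega_{u_R}\le2$. If $s\ge1/2$, apply (R2) to $v(x)=u(M_0^{-1/(2s)}x)$. With $T=M_0^{1/(2s)}R$, this gives $\omega_{u_R}(z)\le C\min\{1,(T|z|)^s\}$. Hence
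\[
\Lambda(u_R)\le C\Big(1+T^s\int_0^{1/T}r^{-s}\,dr+\int_{1/T}^1r^{-2s}\,dr\Big)\le C\lambda(R).\qedhere
\]
\end{proof}

\section{A Direct BV Estimate and Proof of Proposition \ref{main}}
In this section $u$ is a stable solution to \eqref{AC} and $e$ is a unit vector. We set
\[
w=\partial_eu,\qquad \zeta(x)=(1-|x|)_+,\qquad \eta=\zeta^2,\qquad g=\eta w,
\]
and
\[
I(g)=\iint_{\R^d\times\R^d}\big(|g(x)g(y)|-g(x)g(y)\big)K(x-y)\,dy\,dx .
\]
The integrand of $I(g)$ is nonnegative.

By (R1), $w$ is bounded and Lipschitz. For every compactly supported Lipschitz function $\xi$,
\begin{equation}\label{two}
\mathcal B(\xi,\xi)\ge\int f'(u)\xi^2\qquad\text{and}\qquad \mathcal B(w,\xi)=\int f'(u)\,w\,\xi .
\end{equation}
The inequality follows from \eqref{stable} by mollifying $\xi$. The identity follows by testing the difference quotients of \eqref{AC} with $\xi$. Both limits are justified by dominated convergence: the integrands in $\mathcal B$ are bounded by a fixed multiple of $(m^2K)(x-y)$, and vanish unless $x$ or $y$ lies in a fixed ball.

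\begin{lemma}\label{poincare}
We have
\[
I(g)\le\iint_{\R^d\times\R^d} w(x)w(y)\big(\eta(x)-\eta(y)\big)_+^2K(x-y)\,dy\,dx .
\]
\end{lemma}

\begin{proof}
By \eqref{two}, $\mathcal B(|g|,|g|)\ge\int f'(u)g^2=\mathcal B(w,\eta^2w)$. Expanding the products gives
\begin{multline*}
\big(|g(x)|-|g(y)|\big)^2-\big(w(x)-w(y)\big)\big(\eta(x)^2w(x)-\eta(y)^2w(y)\big)\\
=w(x)w(y)\big(\eta(x)-\eta(y)\big)^2-2\big(|g(x)g(y)|-g(x)g(y)\big).
\end{multline*}
Integrating against $K(x-y)$, we obtain
\[
2I(g)\le\iint w(x)w(y)\big(\eta(x)-\eta(y)\big)^2K(x-y)\,dy\,dx .
\]
The last integral converges absolutely. By symmetry, it is twice the integral over the set $\{\eta(y)<\eta(x)\}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
We have $I(g)\le C\Lambda(u)\int|g|$.
\end{lemma}

\begin{proof}
Fix $x$ and let $H(y)=(\eta(x)-\eta(y))_+^2K(x-y)$, which is locally Lipschitz for $y\ne x$. Where $H(y)\neq0$ we have $\zeta(y)<\zeta(x)$, and therefore
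\[
0<\eta(x)-\eta(y)\le2\zeta(x)\,m(x-y),\qquad|\nabla\eta(y)|\le2\zeta(y)\le2\zeta(x).
\]
Since $|\nabla K(z)|=(d+2s)K(z)/|z|$ and $m(z)\le|z|$, it follows that for almost every $y$
\[
H(y)\le4\eta(x)\,(m^2K)(x-y),\qquad|\nabla H(y)|\le C\eta(x)\,(mK)(x-y).
\]
Write $w(y)=\partial_e\big(u(\cdot)-u(x)\big)(y)$ and integrate by parts on $\{\varepsilon<|y-x|<\rho\}$. As $u$ is bounded and Lipschitz, the boundary terms are $O(\varepsilon^{2-2s})$ and $O(\rho^{-1-2s})$. Letting $\varepsilon\to0$ and $\rho\to\infty$, we find
\[
\Big|\int w(y)H(y)\,dy\Big|=\Big|\int\big(u(y)-u(x)\big)\,\partial_eH(y)\,dy\Big|\le C\Lambda(u)\,\eta(x).
\]
Multiply by $|w(x)|$, integrate in $x$, and apply Lemma \ref{poincare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $A=\int|g|$. The function $g$ vanishes outside $B_1$, and $K(x-y)\ge2^{-d-2s}$ for $x,y\in B_1$. Thus Lemma \ref{key} gives
\[
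A^2-\Big(\int g\Big)^2=\iint\big(|g(x)g(y)|-g(x)g(y)\big)\,dy\,dx\le CI(g)\le C\Lambda(u)A .
\]
Also $|\int g|=|\int u\,\partial_e\eta|\le C$. Hence $A^2\le C\Lambda(u)A+C$, that is,
\begin{equation}\label{A}
A\le C\Lambda(u).
\end{equation}
Since $\eta\ge1/4$ in $B_{1/2}$, summing over the coordinate directions $e$ yields
\begin{equation}\label{BV}
\int_{B_{1/2}}|\nabla u|\le C\Lambda(u).
\end{equation}

No constant so far depends on $f$, and $u_R=u(x_0+R\,\cdot)$ is a stable solution with nonlinearity $R^{2s}f$. We apply \eqref{BV} to $u_{2R}$, and use \eqref{Lambda} and $\lambda(2R)\le2\lambda(R)$:
\[
\int_{B_R(x_0)}|\nabla u|=(2R)^{d-1}\int_{B_{1/2}}|\nabla u_{2R}|\le C\lambda(R)R^{d-1}.
\]
Finally, by Lemma \ref{size},
\begin{equation}\label{energy}
\mathcal J^s(u,B_R(x_0))=R^{d-2s}\mathcal J^s(u_R,B_1)\le C\lambda(R)R^{d-2s}\Big(1+R^{1-d}\int_{B_{2R}(x_0)}|\nabla u|\Big).
\end{equation}
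The BV bound just proved, together with $\lambda\ge\log2$, shows that this is at most $C\lambda(R)^2R^{d-2s}$.
\end{proof}

The same inequalities give the symmetry result of \cite{CSM,CS2,SiV}, which is the application made in \cite{GL}.

\begin{theorem}
Every stable solution to \eqref{AC} with $d=2$ is $1$-D.
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} and \eqref{A} to $u_R=u(R\,\cdot)$. After a change of variables,
\[
I\big(\eta(\cdot/R)\,\partial_eu\big)=R^{-2s}I(\eta\,\partial_eu_R)\le CR^{-2s}\lambda(R)^2\longrightarrow0\qquad\text{as }R\to\infty .
\]
By Fatou's lemma $I(\partial_eu)=0$, so no directional derivative of $u$ changes sign. If $\nabla u(p)$ and $\nabla u(q)$ were linearly independent, some $e$ would satisfy $\partial_eu(p)>0>\partial_eu(q)$. Hence $\nabla u$ takes its values in one line through the origin, and $u$ is $1$-D.
\end{proof}

\section{Appendix: Proof of Remark \ref{better}}

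\begin{proof}[Proof of Remark \ref{better}]
We keep the notation of Section 3 and use a better lower bound for $K$. Divide $[-1,1]^d$ into $N^d$ equal cubes $Q$. On $Q\times Q$ we have $K(x-y)\ge N^{d+2s}/C$, so
\[
\sum_Q\Big[\Big(\int_Q|g|\Big)^2-\Big(\int_Qg\Big)^2\Big]\le CN^{-d-2s}I(g).
\]
Since $g=\partial_e(\eta u)-u\,\partial_e\eta$, the divergence theorem gives $|\int_Qg|\le CN^{1-d}$. By the Cauchy--Schwarz inequality and Lemma \ref{key},
\[
A^2\le N^d\sum_Q\Big(\int_Q|g|\Big)^2\le CN^{-2s}\Lambda(u)A+CN^2 .
\]
Thus $A\le C(N^{-2s}\Lambda(u)+N)$. The choice $N=\lceil\Lambda(u)^{1/(1+2s)}\rceil$ improves \eqref{BV} to
\[
\int_{B_{1/2}}|\nabla u|\le C\Lambda(u)^{\frac1{1+2s}} .
\]
Rescaling as before gives the BV bound, and \eqref{energy} then gives the energy bound.
\end{proof}

\end{document}
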